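\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.76]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\rH}{\mathrm H}
\newcommand{\rN}{\mathrm N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\hR}{\widehat R}
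\newcommand{\hS}{\widehat\Sigma}
\newcommand{\bR}{\overline R}
\newcommand{\bJ}{\overline J}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dBr}{dBr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Formal injectivity for the Brauer group over Henselian pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper (derived) scheme over a Noetherian Henselian pair $(R,I)$.
By work of Binda--Porta and Kresch--Mathur, the Brauer group of $X$ injects into that of its formal completion when $R\to\hR$ has geometrically regular fibers.
We settle the case of an arbitrary pair.
The kernel always has finite exponent, and it vanishes for every $X$ if and only if the fibers of $R\to\hR$ in positive characteristic are geometrically reduced.
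Thus no hypothesis is needed over $\mathbb Q$, and for a local ring of residue characteristic $p$ the exact condition is that $R/pR$ be a Nagata ring.
The same condition is equivalent to Artin approximation for line bundles on proper $R$-schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a scheme, proper over a Noetherian ring $R$ which is Henselian along an ideal $I$.
A natural way to study the Brauer--Grothendieck group $\rH^2(X,\Gm)$ is to restrict its classes to the thickenings $X_n=X\otimes_RR/I^{n+1}$, where deformation theory is available.
One then needs to know what is lost in passing to the formal completion $\fX=\colim X_n$. This is measured by
\[ \rN(X)\coloneqq\ker\big(\rH^2(X,\Gm)\longrightarrow\rH^2(\fX,\Gm)\big). \]
The definition makes sense for derived schemes, and $\rN(X)$ is also the kernel of the map $\dBr(X)\to\dBr(\fX)$ between To\"en's derived Brauer groups (Lemma~\ref{lem:kernels}).
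We say that \emph{formal injectivity} holds for $X$ if $\rN(X)=0$.

The question originates with Grothendieck \cite[Lemme~3.3]{Gro}, who worked with regular flat schemes over an excellent Henselian discrete valuation ring. It was taken up over $\Z_p$ by Geisser and Morin \cite[Theorem~7.2]{GM}.
Binda and Porta \cite[Theorem~1.3]{BP} proved formal injectivity for every $X$ when $R$ is $I$-adically complete, and also when $R$ is local with geometrically regular formal fibers.
Kresch and Mathur gave a second proof for schemes, valid for any smooth affine commutative group in place of $\Gm$. They observed that it extends to all pairs for which the completion map $R\to\hR$ is regular \cite[Proposition~3.2, Remark~3.4]{KM}.

In both papers the passage from $\hR$ to $R$ rests on Popescu's theorem, through \cite[Lemma~2.1.3]{BC}.
That method cannot go further, because a Noetherian local ring with the Artin approximation property is excellent \cite{Rot}.
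The purpose of this paper is to find the exact condition on $(R,I)$.

\subsection{Formal injectivity}

Let $\Pi=\Pi(R,I)$ be the set of prime numbers $p$ for which there is a point $\fp\in\Spec(R/pR)$ such that $\kappa(\fp)\otimes_R\hR$ is \emph{not} geometrically reduced over $\kappa(\fp)$.
A \emph{$\Pi$-number} is a positive integer whose prime factors all lie in $\Pi$. If $\Pi$ is empty, the only $\Pi$-number is $1$.

\begin{thm}[See \S\ref{sec:final}]\label{thm:main}
Let $(R,I)$ be any Noetherian Henselian pair.
\begin{enumerate}
\item For every proper derived $R$-scheme $X$, the group $\rN(X)$ is killed by a $\Pi$-number.
\item For every $p\in\Pi$ there is a projective $R$-scheme $X$ such that $\rN(X)$ has an element of order $p$.
\end{enumerate}
In particular, $\dBr(X)\to\dBr(\fX)$ is injective for all proper $X$ if and only if the fibers of $R\to\hR$ over points of positive characteristic are geometrically reduced.
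\end{thm}

The fibers in characteristic zero play no role, although they need not even be reduced \cite{FR}.

\begin{cor}\label{cor:main}
\hfill
\begin{enumerate}
\item Formal injectivity holds over every Noetherian Henselian pair containing $\mathbb Q$.
\item Let $R$ be a Noetherian Henselian local ring of residue characteristic $p>0$, with maximal ideal $I$. Formal injectivity holds for all proper $R$-schemes if and only if $R/pR$ is a Nagata ring.
\item Let $R$ be a Noetherian Henselian local ring of residue characteristic $0$, with maximal ideal $I$. Then $\rH^2(X,\Gm)\to\lim_n\rH^2(X_n,\Gm)$ is injective for every proper $R$-scheme $X$.
\end{enumerate}
\end{cor}

Point (3) concerns Grothendieck's original question. For complete $R$ it is \cite[Theorem~1.2]{KM}, which we use in the proof.
In the negative direction, formal injectivity can fail for a smooth projective surface over a Henselian discrete valuation ring (Example~\ref{eg:dvr}).

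\subsection{Approximation of line bundles}

Over a complete base, formal injectivity comes from the algebraization of twisted line bundles.
Over a Henselian base one can at best approximate them, and this is possible under the same condition.

\begin{thm}[See \S\ref{sec:final}]\label{thm:pic}
Let $(R,I)$ be a Noetherian Henselian pair and $X$ a proper $R$-scheme.
There is a $\Pi$-number $m$ such that, for every $L\in\Pic(X_{\hR})$ and every $n$, the restriction of $L^{\otimes m}$ to $X_n$ extends to $X$.
One can take $m=1$ for all $X$ if and only if $\Pi=\emptyset$.
\end{thm}

\subsection{Method}

We write $\hR$ as a quotient of an ind-smooth $R$-algebra $\Sigma$ and lift twisted line bundles from $\hR$ to $\Sigma$ (Theorem~\ref{thm:lift}).
The outline is the one familiar from the work of Artin, Elkik and Popescu: remove nilpotents, solve the problem modulo a high power of an element $t$ by Noetherian induction, and finish by Newton's method.
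For general equations this needs regular fibers.
Twisted line bundles, however, form a group, so a partial lift can be replaced by an integral combination of its pullbacks along endomorphisms of $\Sigma$.
The moving lemma of \S\ref{sec:moving} shows that obstruction classes can be killed in this way. The only difficulty comes from $p$-th powers, and reducedness of the fibers is enough to deal with it.

\subsection*{Conventions}
Throughout, $(R,I)$ is a Noetherian Henselian pair and $\otimes$ means $\otimes_R$.
Cohomology of $\Gm$ is \'etale cohomology.
A derived $R$-scheme is proper if its truncation is proper and its homotopy sheaves are coherent.
For an ordinary scheme $X$, the base change $X_S$ is the ordinary one. Using derived fiber products for the $X_n$ would not change $\rH^2(\fX,\Gm)$, since the higher Tor sheaves form pro-zero systems.

\section{Review of twisted line bundles and Henselian algebra}

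\subsection{Twisted line bundles}

It is convenient to treat many twists at once.

\begin{construction}\label{con:P}
Let $X$ be a proper derived $R$-scheme, $\Lambda$ a free abelian group, and $\Lambda\to\mathrm R\Gamma(X,\Gm)[2]$ a morphism of complexes.
For a derived $X$-scheme $Z$ put
\[ P(Z)\coloneqq\rH^0\big(\mathrm{fib}(\Lambda\to\mathrm R\Gamma(Z,\Gm)[2])\big). \]
This group sits in a natural exact sequence
\[ 0\longrightarrow\Pic(Z)\longrightarrow P(Z)\longrightarrow\Lambda\longrightarrow\rH^2(Z,\Gm). \]
The image of an element in $\Lambda$ is its \emph{weight}.
Each $\lambda\in\Lambda$ determines a $\Gm$-gerbe on $X$. The elements of weight $\lambda$ are the isomorphism classes of sections of this gerbe over $Z$, which we call $\lambda$-twisted line bundles.
\end{construction}

\begin{lem}\label{lem:P}
Suppose that $X$ is an ordinary proper $R$-scheme.
\begin{enumerate}
\item The functor $S\mapsto P(X_S)$ commutes with filtered colimits of $R$-algebras.
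\item A square-zero thickening $Z\subset Z'$ of $X$-schemes with ideal $\mathcal I$ gives a natural exact sequence
\[ \rH^1(Z,\mathcal I)\longrightarrow P(Z')\longrightarrow P(Z)\longrightarrow\rH^2(Z,\mathcal I). \]
\item Let $S=S_1\times_{S_0}S_2$, with $S_1\to S_0$ surjective. Assume that this remains a fiber product after tensoring with any $R$-algebra. Then $P(X_S)\to P(X_{S_1})\times_{P(X_{S_0})}P(X_{S_2})$ is surjective.
\item Let $t\in R$ and let $S$ be a flat, $t$-adically complete $R$-algebra. The groupoid of $\lambda$-twisted line bundles on $X_S$ is the limit of the corresponding groupoids for the schemes $X_{S/t^N}$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (1) is the continuity of \'etale cohomology, and (2) follows from $1+\mathcal I\simeq\mathcal I$.
Point (3) is Milnor patching, which is an equivalence of categories, applied on affine \'etale $X$-schemes where the gerbe is trivial.

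For (4), the sheaf $\cO_{X_S}$ has bounded $t$-power torsion, so the $X_{S/t^N}$ present the formal completion of $X_S$.
Also, $X_S$ is proper and almost of finite presentation over $S$.
By \cite[Theorem~8.5.0.3]{SAG}, which has no Noetherian hypothesis, $\mathrm{Perf}(X_S)\simeq\lim_N\mathrm{Perf}(X_{S/t^N})$ as symmetric monoidal $\infty$-categories.
Twisted perfect complexes are the modules in $\mathrm{Perf}$ over a derived Azumaya algebra on $X$ \cite[Corollary~4.8]{Toen}, so the same equivalence holds for them; compare \cite[Corollary~4.6]{BP}.
Finally, all closed points of $X_S$ lie on $X_{S/t}$. Hence a twisted perfect complex which is a line bundle on $X_{S/t}$ is a line bundle.
\end{proof}

\subsection{Henselian power series}

For a set of variables $z$, let $R\{z\}$ be the Henselization of $R[z]$ along $(z)$.
It is ind-\'etale over $R[z]$, it embeds in the ring of formal power series, and its formation commutes with quotients of $R$ (see \cite[\S2.1.2]{BC}). Each of its elements involves finitely many variables.
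As $(R,I)$ is Henselian, $R\{z\}$ is also the Henselization of $R[z]$ along $(I,z)$.
So for an $R$-algebra $S$ which is Henselian along an ideal $\mathfrak j\supset IS$, any substitution of elements of $\mathfrak j$ for the variables defines a unique homomorphism $R\{z\}\to S$.

\begin{notation}\label{not:Sigma}
We fix a surjection of $R$-algebras
\[ \pi\colon\Sigma=R\{z\}\longrightarrow\hR \]
sending all variables into $I\hR$. It exists because $\hR=R+I\hR$; the set of variables is in general infinite.
Put $J=\ker\pi$. Then $J\subset(I,z)$, so $(\Sigma,J)$ is a Henselian pair.
Since $\Sigma$ and $\hR$ are flat over $R$, the module $J$ is flat, and $0\to J\to\Sigma\to\hR\to0$ stays exact after tensoring with any $R$-module.
\end{notation}

\subsection{Standard tools}

\begin{thm}\label{thm:tools}
\hfill
\begin{enumerate}
\item \textup{\cite[Tag 0A0C]{SP}} If $X$ is a proper $R$-scheme, every \'etale sheaf of sets on $X$ has the same sections over $X$ and over $X_0$.
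\item \textup{\cite[Proposition~2.1.4]{BC}} If $(S,\mathfrak j)$ is a Henselian pair and $\mathcal T$ is a smooth algebraic $S$-stack with quasi-affine diagonal, then $\mathcal T(S)\to\mathcal T(S/\mathfrak j)$ is essentially surjective.
\item \textup{\cite[I, 5.2.2]{RG}} If $W$ is of finite type over a Noetherian integral scheme $Y_0$, there is a blow-up $Y\to Y_0$ in a nonzero ideal such that the schematic closure of the generic fiber in $W\times_{Y_0}Y$ is flat over $Y$.
\item \textup{\cite[XIII, 4.6, 4.7]{SGA6}} For a proper morphism to a Noetherian scheme, the subfunctor $\Pic^\tau\subset\Pic$ of fiberwise numerically trivial classes is open and of finite type.
\item \textup{\cite[Tags 07EZ, 07CT]{SP}} Suppose that $R$ is reduced. Let $t\in R$ and let $B\to S$ be a map of $R$-algebras, where $S$ is flat, $B$ is of finite type, and $B[1/t]$ is smooth with free module of differentials. Assume that for every $N$ there is a map $D\to S$, with $D$ a smooth $R$-algebra, such that $B/t^N\to S/t^N$ factors through $D/t^N$. Then $B\to S$ factors through a smooth $R$-algebra.
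\end{enumerate}
\end{thm}

The last statement is the variant of Elkik's lemma \cite{Elk} used in the proof of Popescu's theorem. It makes no assumption on the fibers of $R\to S$.

\section{A moving lemma}\label{sec:moving}

In this section a \emph{functor} is a functor from flat $R$-algebras to abelian groups.
An $R$-module $M$ defines a functor $\underline M\colon S\mapsto M\otimes S$, and $M\mapsto\underline M$ is exact.

\begin{defin}
The \emph{defect} of a morphism of functors $o\colon F\to T$ is the group
\[ \df(o)\coloneqq\frac{\{\pi y: y\in F(\Sigma),\ o(\pi y)=0\}}{\{\pi y: y\in F(\Sigma),\ o(y)=0\}}. \]
We call $T$ \emph{tame} if the defect of every morphism with target $T$ is killed by some $\Pi$-number.
\end{defin}

\begin{lem}\label{lem:formal}
\hfill
\begin{enumerate}
\item Subfunctors and extensions of tame functors are tame.
\item An integer that kills $T$ kills $\df(o)$. In particular $\df(o)=0$ if $T$ is tame and is killed by a power of a prime $p\notin\Pi$.
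\end{enumerate}
\end{lem}

\begin{proof}
Only extensions need an argument. Let $0\to T'\to T\to T''\to0$ be exact and put $F'=o^{-1}(T')$.
If $m''$ kills the defect of $F\to T''$ and $m'$ kills that of $F'\to T'$, then $m'm''$ kills $\df(o)$.
\end{proof}

The main result of this section is the following.

\begin{prop}\label{prop:moving}
If the $R$-module $M$ is finitely generated, or is killed by a prime number, then $\underline M$ is tame.
\end{prop}

\subsection{Two lemmas on algebraic power series}

Fix a prime $\fp$ of $R$. A bar denotes reduction modulo $\fp$, and $K$ is the fraction field of $\bR$.
Thus $\bJ=J/\fp J$ is the kernel of $\overline\Sigma\to\hR/\fp\hR$. The target is faithfully flat over $\bR$, so it is torsion-free and $\bR\cap\bJ=0$.

\begin{lem}\label{lem:correction}
Assume that $I\not\subset\fp$ and that $\underline M$ is tame for every finitely generated torsion $\bR$-module $M$.
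Let $o\colon F\to\underline{\bR}^r$ be a morphism. Suppose there is $y_0\in F(\Sigma)$ such that $u=o(y_0)$ has components $u_1,\dots,u_r$ whose differentials are linearly independent over $K$.
Then $\df(o)$ is killed by a $\Pi$-number.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_n$ be the variables occurring in $u$.
A nonzero element of the domain $\bR\{z_1,\dots,z_n\}$ is algebraic over the polynomial ring, so it divides a nonzero polynomial.
The ideal $I\bR$ is nonzero and proper, hence infinite. So such an element is nonzero at some $n$-tuple $a$ of elements of $I$.
Apply this to the partial derivatives of the nontrivial linear combinations of the $u_i$. It follows that the vectors $\partial_ku(a)$ span $K^r$.
Choose pairs $(a_j,k_j)$, for $1\le j\le r$, such that the matrix $\Delta$ with columns $\partial_{k_j}u(a_j)$ has determinant $d\ne0$.

Let $\mathbf e_k$ be the $k$-th basis vector. In new variables $w_1,\dots,w_r$ put
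\[ \Phi(w)=\sum_{j=1}^r\big(u(a_j+w_j\mathbf e_{k_j})-u(a_j)\big)\equiv\Delta w\pmod{(w)^2}. \]
As in Tougeron's implicit function theorem, we can write
\[ \Phi(d\cdot w)=d\,\Delta w+d^2\Theta(w)=d\,\Delta\big(w+\mathrm{adj}(\Delta)\Theta(w)\big), \]
where $\Theta$ has entries in $(w)^2\bR\{w\}$.
The substitution $w\mapsto w+\mathrm{adj}(\Delta)\Theta(w)$ fixes the zero section and is \'etale along it. It is therefore an automorphism of $\bR\{w\}$, and it induces a bijection of $\bJ^{\oplus r}$.
Hence $\Phi(\bJ^{\oplus r})\supset d^2\bJ^{\oplus r}$.

Given $w\in J^{\oplus r}$, let $e_j$ and $e_j'$ be the endomorphisms of $\Sigma$ that send $(z_1,\dots,z_n)$ to $a_j$ and to $a_j+w_j\mathbf e_{k_j}$ respectively, and all other variables to $0$.
Then $\pi e_j=\pi e'_j$. So the element $y_w=\sum_j(e_j'y_0-e_jy_0)$ satisfies
\[ \pi y_w=0,\qquad o(y_w)=\Phi(\overline w). \]

Let $m$ be a $\Pi$-number that kills the defect of $o$ modulo $d^2$, and let $y\in F(\Sigma)$ satisfy $o(\pi y)=0$.
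There is $y'$ with $\pi y'=m\pi y$ and $o(y')\in d^2\overline\Sigma^{\oplus r}\cap\bJ^{\oplus r}=d^2\bJ^{\oplus r}$.
For a suitable $w$ we get $o(y'-y_w)=0$ and $\pi(y'-y_w)=m\pi y$.
\end{proof}

The next lemma is the finiteness property behind Christol's theorem on algebraic power series; compare \cite{SW}.

\begin{lem}\label{lem:christol}
Suppose that $\chr K=p>0$ and let $\phi\in\bR\{z_1,\dots,z_n\}$.
There is a finite-dimensional $K$-subspace $V\subset K\otimes\bR\{z_1,\dots,z_n\}$ containing $\phi$ such that every $v\in V$ with $\mathrm dv=0$ is a $K$-linear combination of $p$-th powers of elements of $V$.
\end{lem}

\begin{proof}
Write $V^{[p]}$ for the $K$-span of the $p$-th powers of the elements of a subspace $V$, and let $\nu$ run through $\{0,\dots,p-1\}^n$.
The element $\phi$ lies in the image $E$ of an \'etale $K[z_1,\dots,z_n]$-algebra.
The relative Frobenius of an \'etale map is an isomorphism, so $E=\sum_\nu z^\nu E^{[p]}$.

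Let $g_1,\dots,g_s$ generate the $K$-algebra $E$, and let $V_N$ be the span of the monomials in the $g_i$ of degree at most $N$.
Choose $b$ such that the monomials with all exponents less than $p$ lie in $\sum_\nu z^\nu V_b^{[p]}$.
Then $V_N\subset\sum_\nu z^\nu V^{[p]}_{b+\lfloor N/p\rfloor}$ for all $N$.
For $N$ large, $V=V_N$ therefore contains $\phi$ and lies in $\sum_\nu z^\nu V^{[p]}$.
Let $v=\sum z^\nu v_\nu$ with $v_\nu\in V^{[p]}\subset K[[z_1^p,\dots,z_n^p]]$. If $\mathrm dv=0$, then $v=v_0$.
\end{proof}

\subsection{Proof of the moving lemma}

\begin{proof}[Proof of Proposition~\ref{prop:moving}]
Let $M$ be finitely generated.
By Lemma~\ref{lem:formal} and Noetherian induction, we may assume that $M=\bR=R/\fp$ and that the result is known for finitely generated torsion $\bR$-modules.
Let $o\colon F\to\underline{\bR}$ be a morphism.

\emph{Case 1: $I\subset\fp$.}
As $\pi(I\Sigma)=I\hR$, there is an endomorphism $e$ of $\Sigma$ with $\pi e=\pi$ that sends all variables into $I\Sigma$.
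Modulo $\fp$, both $e$ and $\pi$ are evaluation at $0$.
So $o(\pi y)=0$ implies $o(ey)=0$, and $\df(o)=0$.

From now on $I\not\subset\fp$.

\emph{Case 2: $\chr K=0$.}
If some element of $o(F(\Sigma))$ is not constant, its differential is nonzero and Lemma~\ref{lem:correction} applies.
Otherwise $o(\pi y)=0$ implies $o(y)\in\bR\cap\bJ=0$.

\emph{Case 3: $\chr K=p\in\Pi$.} Then $p$ kills $\df(o)$.

\emph{Case 4: $\chr K=p\notin\Pi$.}
Let $y\in F(\Sigma)$ be such that $\phi=o(y)$ lies in $\bJ$.
Take $V$ as in Lemma~\ref{lem:christol} and put $V'=V\cap(K\otimes\bJ)$.
Suppose that $v\in V'$ and $\mathrm dv=0$. We can write $v=\sum c_jf_j^p$, with $f_j\in V$ and with $c_j\in K$ linearly independent over $K^p$.
Then
\[ \Big(\sum c_j^{1/p}\otimes\pi(f_j)\Big)^p=0\quad\text{in }K^{1/p}\otimes_K(K\otimes\hR). \]
This ring is reduced because $p\notin\Pi$. Hence $\pi(f_j)=0$, that is, $f_j\in V'$ for all $j$.

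Choose a basis $v_1,\dots,v_s$ of $V'$ consisting of elements of $\bJ$, ordered so that $\mathrm dv_1,\dots,\mathrm dv_r$ is a basis of $\mathrm dV'$.
Form the columns $\mathbf v=(v_i)_{i\le s}$, $\mathbf u=(v_i)_{i\le r}$ and $\mathbf v^{(p)}=(v_i^p)_{i\le s}$.
By the previous paragraph there are matrices $C_1,C_2$ over $K$ with
\begin{equation}\label{eq:frob}
\mathbf v=C_1\mathbf u+C_2\mathbf v^{(p)}.
\end{equation}
Apply Lemma~\ref{lem:correction} to the functor $S\mapsto\Z[\Hom_R(\Sigma,S)]$, the morphism $[f]\mapsto f(\mathbf u)$, and the element $y_0=[\mathrm{id}]$.
We obtain a $\Pi$-number $m$ and an integral combination $\sigma$ of endomorphisms of $\Sigma$ such that
\[ \pi\sigma=m[\pi],\qquad\sigma\mathbf u=0. \]
(If $r=0$, take $\sigma=[\mathrm{id}]$.)
The action of $\sigma$ on $K\otimes\Sigma$ is $K$-linear and commutes with $p$-th powers. So \eqref{eq:frob} gives $\sigma\mathbf v=C_2(\sigma\mathbf v)^{(p)}$.
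This equation persists when we subtract from $\sigma\mathbf v$ its constant term. Comparing orders of vanishing at the origin shows that $\sigma\mathbf v$ is constant.
Its entries lie in $\bJ$, so $\sigma\mathbf v=0$, and hence $\sigma\phi=0$.

Thus $o(\sigma y)=0$ and $\pi(\sigma y)=m\pi y$.
The class of $\pi y$ in $\df(o)$ is killed by $m$ and by $p$, so it is zero.

Finally, let $M$ be any module killed by a prime $p$. If $p\in\Pi$ there is nothing to prove.
Otherwise, each $o(y)$ lies in $M'\otimes\Sigma$ for some finitely generated $M'\subset M$. The morphism $o^{-1}(\underline{M'})\to\underline{M'}$ has zero defect by Lemma~\ref{lem:formal}(2), so $\df(o)=0$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:devissage}
Let $\underline{M_1}\to F'\to F\to\underline{M_2}$ be an exact sequence of functors, with $M_2$ finitely generated.
If the cokernel of $F(\Sigma)\to F(\hR)$ is killed by a $\Pi$-number, the same is true for $F'$.
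\end{cor}

\begin{proof}
Let $m_1$ kill this cokernel and let $m_2$ kill the defect of $F\to\underline{M_2}$.
For $x\in F'(\hR)$, the image of $m_1m_2x$ in $F(\hR)$ comes from some $y\in F'(\Sigma)$.
The difference $m_1m_2x-\pi y$ comes from $M_1\otimes\hR$, which is a quotient of $M_1\otimes\Sigma$.
\end{proof}

\begin{cor}\label{cor:groups}
Let $A$ be a Noetherian $R/pR$-algebra. Let $Q$ be a separated commutative group algebraic space of finite type over $A$, killed by a power of $p$.
Then $S\mapsto Q(A\otimes S)$ is tame.
\end{cor}

\begin{proof}
Let $\omega$ be the conormal module of the zero section.
For an ideal $\mathfrak n\subset A$ of square zero, the kernel of $Q(A\otimes S)\to Q(A/\mathfrak n\otimes S)$ is $\Hom_A(\omega,\mathfrak n)\otimes S$, which is tame.
So we may assume that $A$ is reduced.
Embed $A$ in a finite product $A'$ of algebraically closed fields. Since $S$ is flat and $Q$ is separated, $Q(A\otimes S)\subset Q(A'\otimes S)$.
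So we may assume that $A$ is an algebraically closed field.

Now $Q$ is a group scheme, and it is affine because no nonzero abelian variety is killed by an integer.
Hence it is an iterated extension of subgroups of $\mathbb G_a$ and copies of $\mu_p$.
The former give subfunctors of $\underline A$, which are tame.
The latter give tame functors because $A\otimes\Sigma$ is reduced, so that $\mu_p(A\otimes\Sigma)$ is trivial.
\end{proof}

\section{Lifting twisted line bundles}

This section is devoted to the following theorem. We use Construction~\ref{con:P} and Notation~\ref{not:Sigma}.

\begin{thm}\label{thm:lift}
For every proper derived $R$-scheme $X$, the cokernel of $\pi\colon P(X_\Sigma)\to P(X_{\hR})$ is killed by a $\Pi$-number.
\end{thm}

\subsection{General setup}\label{subsec:setup}

For an ideal $\mathfrak a\subset R$, the map $\Sigma/\mathfrak a\Sigma\to\hR/\mathfrak a\hR$ is as in Notation~\ref{not:Sigma} for the ring $R/\mathfrak a$, and the set $\Pi$ can only shrink.
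By Noetherian induction we assume that \emph{the theorem holds over $R/\mathfrak a$ for all $\mathfrak a\ne0$}.

For flat $S$ and $n\ge1$ the Postnikov tower of $\Gm$ gives natural exact sequences
\[ \rH^{n+1}(X,\pi_n\cO_X)\otimes S\to P(\tau_{\le n}X_S)\to P(\tau_{\le n-1}X_S)\to\rH^{n+2}(X,\pi_n\cO_X)\otimes S. \]
Moreover $P(X_S)=P(\tau_{\le n}X_S)$ once $n$ exceeds the number of opens in an affine cover of $X$.
By Corollary~\ref{cor:devissage} we may assume that $X$ is an ordinary scheme.
By the same corollary and Lemma~\ref{lem:P}(2), we may assume that $X$ is reduced.
The induction hypothesis then allows us to assume that $R$ is reduced.

If $I=0$, then $\hR=R$ and $\pi$ has a section, so there is nothing to prove.
Otherwise we fix a minimal prime $\fp$ with $I\not\subset\fp$, and we let $K$ be its residue field.

For $x\in P(X_{\hR})$, let $\delta(x)\in\Pic(X_{\hR\otimes\hR})$ be the difference of the two pullbacks of $x$.
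The fibers of $R\to\hR$ may be disconnected, so the following statement needs a proof.

\begin{lem}\label{lem:numerical}
The line bundle $\delta(x)$ is numerically trivial on all geometric fibers.
\end{lem}

\begin{proof}
The element $x$ is pulled back along a map $\Spec\hR\to W$, where $W$ is affine of finite type over $R$.
By Theorem~\ref{thm:tools}(4), numerical triviality of the difference of the two pullbacks defines an open equivalence relation $\Omega\subset W\times_RW$.
We must show that $\Spec(\hR\otimes\hR)$ maps into $\Omega$.

Fix a prime $\mathfrak q$ of $R$.
On the geometric fiber of $W$ over $\mathfrak q$ the equivalence classes are open, so they are unions of connected components.
Thus for some finite extension $L/\kappa(\mathfrak q)$ there is a finite open partition $W_L=\coprod W_i$ with $\Omega_L=\coprod W_i\times_LW_i$.
Apply Theorem~\ref{thm:tools}(3) over a finite $R$-subalgebra of $L$ with fraction field $L$. It gives an integral proper $R$-scheme $Y$ with function field $L$ such that the closures $Z_i\subset W\times_RY$ of the $W_i$ are flat over $Y$.

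The $Z_i$ are disjoint. Indeed, if $Z_i$ meets $Z_j$, the preimage of $\Omega$ is a nonempty open subset of the flat $Y$-scheme $Z_i\times_YZ_j$. It therefore meets the generic fiber, and $i=j$.

By flatness the generic fiber of $Y_{\hR}\to Y$ is dense, so $Y_{\hR}$ maps into $\coprod Z_i$.
By Theorem~\ref{thm:tools}(1) the schemes $Y$, $Y_{R/I}$ and $Y_{\hR}$ have the same idempotents, so $Y_{\hR}$ is connected.
Hence $\Spec(L\otimes\hR)$ maps to a single $W_i$.
\end{proof}

\subsection{The smooth part of the Picard stack}

Let $G=\Pic^\tau_{X_K/K}$, a commutative group scheme of finite type.
Let $G'\subset G$ be the closure of the set of points with separable residue field.
It is a smooth subgroup, and every map from a geometrically reduced $K$-scheme to $G$ factors through it; see \cite[Lemma~C.4.1]{CGP}.

If $\chr K=0$, then $G'=G$ and we put $q=1$.
If $\chr K=p$, we fix a power $q$ of $p$ that kills $G/G'$. It exists because, for large $a$, multiplication by $p^a$ factors through the quotient of $G$ by its $a$-th Frobenius kernel, which is smooth.
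Define a $\Pi$-number $q'$ by
\[ q'=q\ \text{ if }\chr K\in\Pi,\qquad q'=1\ \text{ otherwise.} \]

\begin{construction}
By Theorem~\ref{thm:tools}(3), choose a projective birational map $Y\to\Spec(R/\fp)$, with $Y$ integral, such that the closure $X'$ of $X_K$ in $X\times_RY$ is flat over $Y$.
Let $\cG$ be the stack of fiberwise numerically trivial line bundles on $X'/Y$. It is algebraic, and of finite type by Theorem~\ref{thm:tools}(4).
The map $\cG_K\to G$ is a gerbe under a smooth group, so the preimage of $G'$ is smooth. Let $\cG'\subset\cG$ be its schematic closure.

Apply Theorem~\ref{thm:tools}(3) to a smooth atlas of $\cG'$. After blowing up $Y$ further, we may assume that $\cG'$ is flat over $Y$.
The generic fiber of $\cG'\times_Y\cG'$ is then schematically dense, so $\cG'$ is a subgroup of $\cG$.

Let $Q=\cG/\cG'$ be the fppf quotient sheaf.
If $W\to\cG$ is a smooth affine atlas, then $Q$ is the quotient of $W$ by the closed equivalence relation $w_1-w_2\in\cG'$. This relation is isomorphic to $(W\times_Y\cG')\times_\cG W$, so it is flat and of finite type over $W$.
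By Artin's theorem \cite[Tag 04S6]{SP}, $Q$ is a separated commutative group algebraic space of finite type over $Y$.
The kernel of $\cG\to Q$ is $\cG'$, and $Q_K=G/G'$.

Let $\omega$ be the conormal sheaf of the zero section of $Q$.
A class $e\in\rH^1(X,\cO_X)$ defines a line bundle $L_e$ on $X_{R[\epsilon]}$, where $\epsilon^2=0$. Taking its image in $Q(Y_{R[\epsilon]})$ gives an $R$-linear map
\[ \theta\colon\rH^1(X,\cO_X)\longrightarrow\Hom(\omega,\cO_Y). \]
The map $\theta\otimes K$ is surjective, because $G\to G/G'$ is smooth.

The group $Q_K$ is killed by $q$, hence affine.
We can therefore choose $t\in I\smallsetminus\fp$, lying in all the other minimal primes of $R$, such that over $U=\Spec R[1/t]$:
\begin{itemize}
\item the maps $Y\to\Spec R$ and $X'\to X$ are isomorphisms;
\item $\cG'$ is smooth, $Q$ is affine and killed by $q$, and $\theta$ is surjective.
\end{itemize}
The element $t$ is a nonzerodivisor on $Y$ and on $X'$.
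Put $\cF=\cO_X/\mathrm{Ann}(t)$. As $X$ is reduced, $t$ is a nonzerodivisor on $\cF$, and $t^N$ identifies $\cF$ with $t^N\cO_X$ for $N\ge1$.
Finally, let $\Spec A$ be the disjoint union of the members of a finite affine open cover of $Y$, and put $X'_A=X'\times_Y\Spec A$.
\end{construction}

\begin{lem}\label{lem:constants}
There is an integer $c\ge1$ such that $t^c$ kills all of the following:
\begin{enumerate}
\item the ideal of the closed subgroup $Q[q]\subset Q$;
\item the cokernel of the map $\rH^1(X,\cO_X)\to\Hom(\omega,\cO_Y/t^k)$ induced by $\theta$, for every $k$;
\item the kernel of $\rH^2(X,\cF/t^k)\to\rH^2(X'_A,\cO/t^k)$, for every $k$;
\item the obstruction in $\rH^2(X'_A,\cO\otimes_A\mathfrak n)$ to lifting a line bundle $L\in\cG'(T/\mathfrak n)$ to a line bundle over $T$, for every $A$-algebra $T$ and every square-zero ideal $\mathfrak n\subset T$.
\end{enumerate}
\end{lem}

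\begin{proof}
(1) This ideal is coherent and vanishes over $U$.

(2) The cokernel of $\theta$ is a finite $R$-module that vanishes over $U$.
The cokernel of $\Hom(\omega,\cO_Y)\to\Hom(\omega,\cO_Y/t^k)$ embeds in the $t$-power torsion of the finite $R$-module $\mathrm{Ext}^1_Y(\omega,\cO_Y)$.

(3) Put $E=\rH^2(X,\cF)$ and $E'=\rH^2(X'_A,\cO)$. The modules $E/t^k$ and $E'/t^k$ embed in the source and in the target. The cokernel of the first embedding lies in the $t$-power torsion of $\rH^3(X,\cF)$.
So it suffices to bound the kernel of $E/t^k\to E'/t^k$.

Let $\mathcal E$ be the second direct image of $\cO_{X'}$ on $Y$, modulo $t$-power torsion.
An element of $E$ that maps into $t^kE'$ maps into $t^k\Gamma(Y,\mathcal E)$.
But $E\to\Gamma(Y,\mathcal E)$ is a map of finite $R$-modules which is bijective over $U$. If $t^b$ kills its kernel and cokernel, then $t^{2b}$ multiplies our element into $t^kE$.

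(4) Fix a smooth surjection from $\Spec B$ to $\cG'\times_Y\Spec A$, where $B=A[\xi_1,\dots,\xi_n]/\mathfrak b$.
Since $B[1/t]$ is smooth over $A$, for large $c$ the endomorphism $t^c$ of $\mathfrak b/\mathfrak b^2$ factors through $\mathrm d\colon\mathfrak b/\mathfrak b^2\to\bigoplus B\,\mathrm d\xi_i$.
Consequently every $A$-algebra map $B\to T/\mathfrak n$ lifts to the extension obtained from $T$ by pushout along $t^c\colon\mathfrak n\to\mathfrak n$.

The obstruction module commutes with \'etale base change on $T$, so we may assume that $L$ comes from such a map.
Then $L$ lifts to the pushout, for which the obstruction is $t^c$ times the original one.
\end{proof}

None of these data depends on an element $x\in P(X_{\hR})$.
By Lemma~\ref{lem:numerical}, $\delta(x)$ defines a section of $\cG$ over $Y_{\hR\otimes\hR}$. We call $x$ \emph{admissible} if this section lies in $\cG'$.

\begin{lem}\label{lem:admissible}
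For every $x\in P(X_{\hR})$, the element $q'x$ is admissible.
\end{lem}

\begin{proof}
By flatness it suffices to show that $q'\delta(x)\colon\Spec(K\otimes\hR\otimes\hR)\to G$ factors through $G'$.
This is clear if $\chr K$ is zero or belongs to $\Pi$. In the remaining case the source is geometrically reduced over $K$.
\end{proof}

\begin{construction}
Let $x$ be admissible of weight $\lambda$.
Let $S$ be an $R$-algebra, $n$ an integer, and $y\in P(X_S)$ an element of weight $n\lambda$.
Pulling back $y$ and $x$ from the two factors gives a line bundle $y-nx$ on $X_{S\otimes\hR}$.
The locus in $\Spec(S\otimes\hR)$ over which it is numerically trivial is open. By Lemma~\ref{lem:numerical} and faithfully flat descent, this locus is the preimage of an open subset of $\Spec S$.

Let $P_x(S)$ be the group of pairs $(n,y)$ for which this open subset is all of $\Spec S$.
Membership in $P_x(S)$ can thus be tested modulo any ideal contained in the Jacobson radical.

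For $(n,y)\in P_x(S)$, consider the image of $y-nx$ in $Q(Y_{S\otimes\hR})$. Its two pullbacks to $Y_{S\otimes\hR\otimes\hR}$ agree, because $x$ is admissible.
Algebraic spaces are fpqc sheaves \cite[Tag 0APL]{SP}, so this section descends. We obtain a homomorphism
\[ \psi\colon P_x(S)\longrightarrow Q(Y_S), \]
natural in $S$.
By construction $(1,x)\in P_x(\hR)$ and $\psi(1,x)=0$, while $\psi(0,L)$ is the image of the line bundle $L$ in $Q$.
\end{construction}

\subsection{Formal lifting}

Fix an admissible $x$ of weight $\lambda$.
Put $\Sigma_N=\Sigma/t^NJ$, so that $\Sigma_0=\hR$.
For every $R$-algebra $D$, the flatness of $J$ and $\hR$ gives
\begin{gather}
\ker(D\otimes\Sigma_{N+k}\to D\otimes\Sigma_N)=(t^ND/t^{N+k}D)\otimes J,\label{eq:ideal}\\
D\otimes\Sigma_N=(D\otimes\Sigma/t^N)\times_{D\otimes\hR/t^N}(D\otimes\hR).\label{eq:milnor}
\end{gather}
If $y\in P(X_{\Sigma_N})$ lifts $mx$, then $(m,y)\in P_x(\Sigma_N)$, since $J$ lies in the Jacobson radical of $\Sigma$.
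We call $y$ a \emph{good lift of $mx$ of level $N$} if moreover $\psi(m,y)=0$.

Put $N_0=6c+1$.
By the induction hypothesis there is a $\Pi$-number $m_0$ that kills the cokernel of
\[ P(X_{\Sigma/t^{N_0+c}})\longrightarrow P(X_{\hR/t^{N_0+c}}). \]
We set $m=q'm_0$. This number does not depend on $x$.

\begin{prop}\label{prop:start}
The element $mx$ has a good lift of level $N_0$.
\end{prop}

\begin{proof}
Choose $y_0\in P(X_{\Sigma/t^{N_0+c}})$ lifting the reduction of $m_0x$. The pair $(m_0,y_0)$ belongs to $P_x$.
The pullback along $\psi(m_0,y_0)$ of the ideal of $Q[q]$ is killed by $t^c$. As $t$ is a nonzerodivisor on $Y_\Sigma$, this pullback vanishes modulo $t^{N_0}$.
So $(m_0,y_0)$ gives an element of $F(\Sigma)$, where
\[ F(S)=\{\eta\in P_x(S/t^{N_0}):q\,\psi(\eta)=0\}. \]
Its image in $F(\hR)$ is $m_0(1,x)$, which is killed by $\psi$.

Consider the morphism $F(S)\to Q[q](A/t^{N_0}\otimes S)$ induced by $\psi$. Its defect is killed by $q$. If $\chr K$ is a prime outside $\Pi$, the defect is zero by Corollary~\ref{cor:groups} and Lemma~\ref{lem:formal}(2).
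So $q'$ kills it in all cases.

As $\Spec A$ covers $Y$, we obtain $(m,y_1)\in P_x(\Sigma/t^{N_0})$ with $\psi(m,y_1)=0$ such that $y_1$ agrees with $mx$ over $\hR/t^{N_0}$.
By \eqref{eq:milnor} and Lemma~\ref{lem:P}(3), the elements $y_1$ and $mx$ patch to some $y\in P(X_{\Sigma_{N_0}})$.
The section $\psi(m,y)$ vanishes on both pieces. By \eqref{eq:milnor} and the separatedness of $Q$, it is zero.
\end{proof}

\begin{prop}\label{prop:newton}
Let $y$ be a good lift of $mx$ of level $N\ge N_0$.
There is a good lift of level $N+1$ that agrees with $y$ over $\Sigma_{N-3c}$.
\end{prop}

\begin{proof}
Put $k=3c+1$. For $n\ge k$ the extension $\Sigma_{n+k}\to\Sigma_n$ is square-zero.
By \eqref{eq:ideal} and division by $t^n$, we identify the corresponding ideals on $X$ and on $Y$ with $(\cF/t^k)\otimes J$ and $(\cO_Y/t^k)\otimes J$.
Under these identifications, the natural map from the extension of index $n$ to the extension of index $n-b$ is multiplication by $t^b$ on ideals.
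We use the indices $N$, $N-2c$ and $N-3c$, all of which are at least $k$.

Let $\mathrm{ob}\in\rH^2(X,\cF/t^k)\otimes J$ be the obstruction to lifting $y$ to $\Sigma_{N+k}$.
Its image in
\[ \rH^2(X'_A,\cO/t^k)\otimes J\otimes\hR \]
is the obstruction to lifting the line bundle $y-mx$ from $A\otimes\Sigma_N\otimes\hR$ to $A\otimes\Sigma_{N+k}\otimes\hR$. Indeed, $x$ comes from the last factor, so it lifts.
This line bundle lies in $\cG'$ because $y$ is good.
By points (3) and (4) of Lemma~\ref{lem:constants}, the flatness of $J$ and the faithful flatness of $\hR$, we get $t^{2c}\,\mathrm{ob}=0$.
Hence the restriction of $y$ to $\Sigma_{N-2c}$ lifts to an element $y'$ over $\Sigma_{N-2c+k}$.

The section $\psi(m,y')$ vanishes over $\Sigma_{N-2c}$, so it is an element of $\Hom(\omega,\cO_Y/t^k)\otimes J$.
Let $y''$ be the restriction of $y'$ to $\Sigma_{N-3c+k}=\Sigma_{N+1}$.
With respect to the extension of index $N-3c$, the section $\psi(m,y'')$ is $t^c\psi(m,y')$. By Lemma~\ref{lem:constants}(2) it has the form $\sum_i\theta(e_i)\otimes j_i$, with $e_i\in\rH^1(X,\cO_X)$ and $j_i\in J$.

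Let $L_i$ be the pullback of $L_{e_i}$ along the map $R[\epsilon]\to\Sigma_{N+1}$ given by $\epsilon\mapsto t^{N-3c}j_i$.
It is trivial over $\Sigma_{N-3c}$, and $\psi(0,L_i)=\theta(e_i)\otimes j_i$.
Thus $y''-\sum_iL_i$ is the required lift.
\end{proof}

Let $\hS$ be the $t$-adic completion of $\Sigma$.
It is flat over $R$, and $M\otimes\hS$ is $t$-adically separated for every finite $R$-module $M$ \cite[Tag 0912]{SP}.
Since $t\in I$, the ring $\hR$ is $t$-adically complete, and $\pi$ extends to $\hS\to\hR$.

\begin{cor}\label{cor:formal}
There is $(m,\hat y)\in P_x(\hS)$ such that $\hat y$ lifts $mx$ and $\psi(m,\hat y)$ vanishes over $\hS[1/t]$.
\end{cor}

\begin{proof}
The two propositions give good lifts of all levels $N\ge N_0$, whose restrictions to any fixed level are eventually constant.
We obtain good lifts $y_N$ for all $N\ge0$, each the restriction of the next. Choose representing twisted line bundles and transition isomorphisms.

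By Lemma~\ref{lem:P}(4), their restrictions to the rings $\Sigma/t^N$ come from some $\hat y\in P(X_{\hS})$.
The same lemma over $\hR$ shows that $\hat y$ maps to $y_0=mx$.
We have $(m,\hat y)\in P_x(\hS)$, because $t$ lies in the Jacobson radical of $\hS$.

Let $h\in\Gamma(Q,\cO_Q)$ vanish on the zero section.
Its pullback along $\psi(m,\hat y)$ lies in $\Gamma(Y,\cO_Y)\otimes\hS$ and vanishes on $Y_{\hS/t^N}$ for all $N$.
As $t$ is a nonzerodivisor on $Y_{\hS}$, this pullback is divisible by every power of $t$. So it is zero.
Since $Q_U$ is affine, such functions $h$ generate the ideal of the zero section over $U$.
\end{proof}

\subsection{Algebraization}

\begin{prop}\label{prop:finite}
The element $\hat y$ comes from $P(X_B)$ along some map $B\to\hS$, where $B$ is of finite type over $R$ and $B[1/t]$ is \'etale over a polynomial ring over $R$.
\end{prop}

\begin{proof}
The scheme $X_U$ is flat and proper over $U$. So the $m\lambda$-twisted line bundles on it form an algebraic $U$-stack, locally of finite type and with affine diagonal: this is the Weil restriction of a gerbe \cite[Theorem~1.3]{HR}.
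The open condition $(m,y)\in P_x$ and the closed condition $\psi(m,y)=0$ define a locally closed substack $\mathcal T$.
After base change to $\hR[1/t]$, the map $y\mapsto y-mx$ identifies $\mathcal T$ with $\cG'$. Hence $\mathcal T$ is smooth over $U$.

Choose a surjection onto $\hS[1/t]$ from a polynomial $R[1/t]$-algebra. Let $C$ be the Henselization of this algebra along the kernel.
By Corollary~\ref{cor:formal}, $\hat y$ defines a point of $\mathcal T(\hS[1/t])$. By Theorem~\ref{thm:tools}(2), this point lifts to $\mathcal T(C)$.
Put
\[ B_\infty=C\times_{\hS[1/t]}\hS. \]
Then $B_\infty[1/t]=C$. As $\hS[1/t]$ is flat, this fiber product is preserved by tensoring with any $R$-algebra.
By Lemma~\ref{lem:P}(3), $\hat y$ lifts to $P(X_{B_\infty})$. The lift comes from an $R$-algebra $B_1\to B_\infty$ of finite type.

The map $B_1[1/t]\to C$ factors through an algebra $C_1$ that is \'etale over a polynomial ring in finitely many variables.
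Write $C_1=B_1[1/t][g_1,\dots,g_a]/(h_1,\dots,h_b)$.
After multiplying the $g_i$ by powers of $t$, we can lift their images in $C$ to $B_\infty$.
After multiplying the $h_j$ by powers of $t$, they have coefficients in $B_1$ and vanish in $B_\infty$.
Then $B=B_1[g]/(h)$ maps to $B_\infty$ and satisfies $B[1/t]=C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We make the reductions of \S\ref{subsec:setup}. Let $x$ be admissible and let $B$ be as in Proposition~\ref{prop:finite}.
The ring $\Sigma$ is a filtered colimit of smooth $R$-algebras $D$. For every $N$, the map $B/t^N\to\hS/t^N=\Sigma/t^N$ therefore factors through some $D/t^N$.
By Theorem~\ref{thm:tools}(5), the composite $B\to\hS\to\hR$ factors through a smooth $R$-algebra.
As $(\Sigma,J)$ is Henselian, this composite lifts to a map $B\to\Sigma$.
So $mx$ lies in the image of $P(X_\Sigma)$.

By Lemma~\ref{lem:admissible}, the $\Pi$-number $q'm$ kills the whole cokernel.
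\end{proof}

\section{The formal injectivity problem over a Henselian base}\label{sec:final}

\subsection{Injectivity and approximation}

\begin{lem}\label{lem:kernels}
For a proper derived $R$-scheme $X$,
\[ \ker\big(\dBr(X)\to\dBr(\fX)\big)=\rN(X)=\ker\big(\rH^2(X,\Gm)\to\rH^2(X_{\hR},\Gm)\big). \]
\end{lem}

\begin{proof}
By \cite[Theorem~3.12, Corollary~4.8]{Toen}, the pointed set $\dBr$ is naturally $\rH^2(-,\Gm)\times\rH^1(-,\Z)$.
A $\Z$-torsor that is trivial on $X_0$ is trivial, by Theorem~\ref{thm:tools}(1). This gives the first equality.
The schemes $X$ and $X_{\hR}$ have the same formal completion. So the second equality is formal injectivity over the complete ring $\hR$, which is \cite[Corollary~4.6]{BP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and of the first part of Theorem~\ref{thm:pic}]
In Construction~\ref{con:P}, choose $\Lambda$ surjecting onto $\rH^2(X,\Gm)$. Let $m$ be the $\Pi$-number given by Theorem~\ref{thm:lift}.
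For $n\ge0$, define $\rho_n\colon\Sigma\to R$ by sending each variable to an element of $I$ congruent modulo $I^{n+1}\hR$ to its image under $\pi$.
Then $\rho_n$ and $\pi$ induce the same map $\Sigma\to R/I^{n+1}$.

Let $\alpha\in\rN(X)$ be the image of $\lambda\in\Lambda$.
By Lemma~\ref{lem:kernels} there is $x\in P(X_{\hR})$ of weight $\lambda$. Write $mx=\pi y$ with $y\in P(X_\Sigma)$.
Then $\rho_0y\in P(X)$ has weight $m\lambda$, so $m\alpha=0$.

Similarly, for $L\in\Pic(X_{\hR})$ write $L^{\otimes m}=\pi y$. Then $\rho_ny$ is a line bundle on $X$ that agrees with $L^{\otimes m}$ on $X_n$.
\end{proof}

\subsection{Necessity of the condition}

\begin{lem}\label{lem:serre}
For every prime $p$ there are a finite field $\mathbb F$ of characteristic $p$ and a smooth projective geometrically connected surface $V$ over $\mathbb F$, with a rational point, such that $\mu_p$ is a direct factor of $\Pic_{V/\mathbb F}$.
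For every $\mathbb F$-algebra $C$ there is then a natural injection
\[ C^\times/(C^\times)^p\hookrightarrow\rH^2(V_C,\Gm). \]
\end{lem}

\begin{proof}
By Serre \cite[Proposition~15]{Ser}, the group $\Z/p$ acts freely on some smooth complete intersection surface $\widetilde V$ over $\overline{\mathbb F}_p$.
Let $V$ be the quotient, and descend everything, together with a point, to a finite field.

By descent of line bundles, the kernel of $\Pic_V\to\Pic_{\widetilde V}$ is the Cartier dual $\mu_p$ of $\Z/p$.
The target is \'etale, since $\rH^1(\widetilde V,\cO)=0$. Hence $\Pic^0_V=\mu_p$.
As $\mathbb F$ is perfect, $\Pic_V=\mu_p\times(\Pic_V)_{\mathrm{red}}$.

The rational point splits off $\Gm$ from the derived fppf direct image of $\Gm$ along $V_C\to\Spec C$. So the Leray spectral sequence gives a natural injection $\rH^1_{\mathrm{fppf}}(C,\Pic_V)\hookrightarrow\rH^2(V_C,\Gm)$.
The source contains $\rH^1_{\mathrm{fppf}}(C,\mu_p)$, which contains $C^\times/(C^\times)^p$.
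\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and of the second part of Theorem~\ref{thm:pic}]
Let $p\in\Pi$, and let $V$ and $\mathbb F$ be as in Lemma~\ref{lem:serre}.
There are a prime $\fp\ni p$ and a finite extension $L$ of $\kappa(\fp)$ such that $L\otimes\hR$ is not reduced. We may assume that $\mathbb F\subset L$.
Let $B\subset L$ be a finite $R$-subalgebra that contains $\mathbb F$ and has fraction field $L$.

The ring $\widehat B=B\otimes\hR$ is not reduced. So it contains an element $u\ne1$ with $u^p=1$.
Choose $n\ge1$ with $u\not\equiv1$ modulo $I^n\widehat B$. Choose $b\in B$ with $b\equiv u$ modulo $I^n\widehat B$; it is a unit.
Consider
\[ C=B\times_{B/I^nB}B,\qquad a=(1,b^p)\in C^\times. \]
Since $B$ is a domain, the only $p$-th root of $a$ in $B\times B$ is $(1,b)$, and it does not lie in $C$.
On the other hand, $a$ is the $p$-th power of the element $(1,bu^{-1})$ of $C\otimes\hR=\widehat B\times_{B/I^nB}\widehat B$.

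The scheme $X=V_C$ is projective over $R$, because $C$ is finite over $R$.
By Lemma~\ref{lem:serre}, $a$ defines a class of order $p$ in $\rH^2(X,\Gm)$ that vanishes on $X_{\hR}$. This class lies in $\rN(X)$.

For Theorem~\ref{thm:pic}, the point $u\in\mu_p(\widehat B)\subset\Pic_V(\widehat B)$ is represented by a line bundle on $V_{\widehat B}$.
If its restriction to $V_{B/I^nB}$ extended to $V_B$, projection to $\mu_p$ would lift $u$ modulo $I^n$ to the trivial group $\mu_p(B)$. This is impossible, so $m=1$ does not work for $X=V_B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In cases (1) and (3) the set $\Pi$ is empty. This proves (1).
In case (3) it shows that $\rH^2(X,\Gm)$ injects into $\rH^2(X_{\hR},\Gm)$, and the latter group injects into $\lim_n\rH^2(X_n,\Gm)$ by \cite[Theorem~1.2]{KM}.

In case (2), $\Pi$ is empty exactly when $R/pR$ has geometrically reduced formal fibers. By the Zariski--Nagata theorem \cite[7.6.4, 7.7.2]{EGA}, a Noetherian local ring has this property if and only if it is a Nagata ring.
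\end{proof}

Formal injectivity can fail even when both $R$ and $X$ are regular.

\begin{eg}\label{eg:dvr}
Let $k\supset\mathbb F$ be a field with $[k:k^p]=\infty$. Let $R\subset k[[t]]$ be Nagata's ring of series whose coefficients generate a finite extension of $k^p$.
It is a discrete valuation ring with completion $k[[t]]$, and it is Henselian because it is integral over $k^p[[t]]$.
If $v$ is a unit of $k[[t]]$ that does not lie in $R$, then $v^p$ is a unit of $R$ and is not a $p$-th power in $R$.
By Lemma~\ref{lem:serre}, it defines a class of order $p$ in $\rN(V_R)$, and $V_R$ is smooth and projective over $R$.
\end{eg}

\begin{rem}
The Noetherian assumption in Theorem~\ref{thm:main} cannot be dropped, even over $\mathbb C$.
Take $R=\mathbb C[[t]]\oplus\mathbb C((t))\epsilon$ with $\epsilon^2=0$, and $I=(t)$. Let $X=W_R$, where $W$ is a complex K3 surface.
Then $\hR=\mathbb C[[t]]$, and $\rN(X)$ contains the torsion-free group $\rH^2(W,\cO_W)\otimes_{\mathbb C}\mathbb C((t))$.
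\end{rem}

\end{document}
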